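\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmvol}{Theorem \ref{thm:volume}}
\newtheorem*{thmdet}{Theorem \ref{thm:det}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Conf}{\mathcal C}

\begin{document}
\title{Entropy and Asymptotic Volumes of Hyperbolic Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth of hyperbolic volume for the links traced out by $N$ random orbits of a smooth area-preserving map of the disk. Per strand and per unit of time, the volume converges as $N\to\infty$ to $\pi/2$ times the metric entropy of the map. The logarithm of the determinant obeys the same law with constant $1/8$.
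\end{abstract}
\maketitle

\section{Introduction}

The complement of a link $L$ in $S^3$ splits along spheres and tori into Seifert fibered and hyperbolic pieces. The total volume of the hyperbolic pieces is an invariant, which we denote $\vol(L)$. A basic problem is to predict it from the way the link is presented.

Upper bounds can be read from any projection. D. Thurston's octahedra give $v_{oct}\approx 3.66$ per crossing. Agol and D. Thurston obtained a bound per twist region in the appendix to \cite{Lack}. Adams \cite{Adams} sharpened these bounds by regrouping the octahedra into bipyramids, a method extended in \cite{AK}. Lower bounds are known under hypotheses on the projection, for instance that it is alternating \cite{Lack} or highly twisted \cite{FKP}, and they differ from the upper bounds by constant factors.

For surface bundles, such as the complement of a closed braid and its axis, Brock \cite{Brock} estimated volume up to factors that depend on the fiber. Kojima and McShane \cite{KM} and Brock and Bromberg \cite{BB} gave explicit upper bounds. Viaggi \cite{Viaggi} proved a law of large numbers for the volumes of bundles produced by a random walk, with a rate that is not explicit.

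In this paper we find the exact constant for the closed braids that arise from dynamics. Arnold \cite{Arnold} showed that the average linking number of long orbits of a volume-preserving flow is its helicity, which raised the question of what other link invariants measure. For area-preserving maps of the disk, linking numbers yield the Calabi invariant \cite{GG1}, and Gambaudo and Ghys \cite{GG2} treated signatures. Braids of orbits have been related to topological entropy in \cite{BM} and \cite{Thif}, among other places. We show that hyperbolic volume measures metric entropy.

Let $D\subset\C$ be a round disk of area $1$, with area measure $m$. Let $f$ be a $C^\infty$ area-preserving diffeomorphism of $\C$ that is the identity outside $D$, and let $h$ be its Kolmogorov--Sinai entropy with respect to $m$. We assume neither ergodicity nor hyperbolicity. Fix a smooth compactly supported isotopy from the identity to $f$. Choose $N\ge3$ independent uniform points $Z=(z_1,\dots,z_N)$ in $D$, and run the isotopy $t$ times. Projecting the trajectories to the real axis gives an $N$-strand braid $b_t(Z)$.

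Some care is needed in closing a braid, since a few extra crossings can destroy all of its volume. The closure of $(\sigma_1\sigma_2^{-1})^t$ has volume of order $t$, but adding one half twist makes this braid periodic. So we augment. For a braid $b$, let $L(b)$ be its closure together with $N-1$ unknotted \emph{rings}, placed where the ends are joined, that encircle the first $j$ strands for $j=2,\dots,N$. The volume of $L(b)$ changes boundedly when boundedly many crossings are appended to $b$. By Proposition \ref{prop:rings}, the rings can be traded for a bounded number of crossings, giving a hyperbolic closed braid of nearly the same volume.

\begin{thmvol}
The limit $v_N(Z)=\lim_{t\to\infty}\frac1t\vol(L(b_t(Z)))$ exists for almost every $Z$, and
\[
\lim_{N\to\infty}\E\left|\frac{v_N}{N}-\frac{\pi}{2}\,h\right|=0 .
\]
\end{thmvol}

Dunfield \cite{Dun} observed experimentally that volume is nearly proportional to the logarithm of the determinant for alternating knots; see also \cite{CKP}. Our method gives an exact law of this kind. Let $\det_q(b)$ be the largest determinant of the closure of $bc$, as $c$ ranges over braid words with at most $q$ letters.

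\begin{thmdet}
Let $N$ be odd. For $q$ large in terms of $N$, the limit $d_N(Z)=\lim_{t\to\infty}\frac1t\log\det_q(b_t(Z))$ exists for almost every $Z$ and does not depend on $q$. Moreover, $\E|d_N/N-h/8|\to0$. In particular, if $h>0$ then $v_N/d_N\to4\pi$ in probability.
\end{thmdet}

The idea is as follows. The rate of change of volume is governed by a Schwarzian derivative $R$ with a double pole at each strand. Sliding the points along unstable manifolds barely changes their distribution and does not change their remote past. Since $R$ depends holomorphically on the points, we may continue the slide to imaginary time, where the points spread out and $R$ becomes small. This forces the mean of $R$ along unstable lines to vanish. An integral taken line by line differs from the principal value by $\pi/2$ at each pole, and this is the source of the constant.

The use of renormalized volume to estimate other volumes comes from \cite{Sch}, \cite{KM} and \cite{BB}. The principle that holomorphic dependence makes a growth rate exactly computable is familiar from the work of Kontsevich, Zorich, Forni and Eskin on Lyapunov exponents of the Teichm\"uller flow; see \cite{EKZ}. The slides stand in for the $\mathrm{SL}_2(\mathbb R)$ action available there.

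Section 2 treats the links $L(b)$. Section 3 expresses volume and determinant through Schwarzian derivatives, whose mean is computed in Section 4. The theorems are proved in Section 5 and compared with earlier bounds in Section 6.

\section{Augmented Closed Braids}

We use the fact that $\vol$ is a constant multiple of the Gromov norm, so that it does not increase under Dehn filling \cite{Thurston}. Let $\Sigma$ be the plane with $N$ punctures on the real axis. The largest ring of $L(b)$ is the braid axis, and the other rings form a pants decomposition $\alpha$ of the fiber $\Sigma$. Say that $b$ is \emph{filling} if $\alpha$ and $b(\alpha)$ have no curve in common. The argument for the next lemma is standard; compare \cite{Agol}.

\begin{lem}\label{lem:blocks}
We have $\vol(L(bb'))\le\vol(L(b))+\vol(L(b'))$. If $b$ is filling, then $L(b)$ is hyperbolic. There is a finite set of braids such that for every $b$, some member $c$ of the set makes $bc$ filling.
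\end{lem}

\begin{proof}
Cut $S^3-L(b)$ along the thrice-punctured spheres of $\Sigma-\alpha$. The result, which we call the \emph{block} of $b$, is $\Sigma\times[0,1]$ with $\alpha\times\{0\}$ and $b(\alpha)\times\{1\}$ removed. Delete also the vertical annulus over each common curve. By Thurston's hyperbolization theorem, each remaining piece is either the product of a thrice-punctured sphere with an interval, or is hyperbolic with totally geodesic thrice-punctured spheres as boundary.

Such surfaces are rigid \cite{Adams85}, so when one or more blocks are glued in a cycle, the hyperbolic pieces fit together isometrically. What is left consists of product pieces that close up and of neighborhoods of the deleted annuli. It is Seifert fibered with incompressible boundary. Hence the volume of the result is the sum of the volumes of the blocks. Since $L(bb')$ is obtained from a cycle of two blocks by filling in one set of rings, the first two claims follow.

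For the third, let $c_0$ be a pseudo-Anosov braid. For curves $a,a'$ of $\alpha$, at most one $i$ satisfies $bc_0^i(a')=a$. So $bc_0^i$ is filling for some $0\le i\le N^2$.
\end{proof}

\begin{prop}\label{prop:rings}
Given $N$ and $\varepsilon>0$, there are $q$ and $C$ with the following property. For every braid $b$, there is a word $c$ with at most $q$ letters such that the closure $\widehat{bc}$ is hyperbolic and
\[
(1-\varepsilon)\vol(L(b))-C\le\vol(\widehat{bc})\le\vol(L(b))+C .
\]
\end{prop}

\begin{proof}
The upper bound holds for all such words, by Lemma \ref{lem:blocks} and Dehn filling. For the lower bound, the lemma lets us assume that $b$ is filling. The cusp neighborhoods in $S^3-L(b)$ whose shortest boundary loops have length $1$ are embedded and disjoint. So for any integer $K>2\pi$, one of the slopes $1/0$ and $1/(2K)$ on each ring has length at least $K$. Filling these slopes inserts either $0$ or $2K$ full twists at each ring. By \cite[Theorem 1.1]{FKP}, the result is hyperbolic with volume at least $(1-(2\pi/K)^2)^{3/2}\vol(L(b))$. Now take $K$ large.
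\end{proof}

We let $f$ act diagonally on $D^N$, and call a function on $D^N$ \emph{invariant} if it is unchanged by this action.

\begin{lem}\label{lem:limit}
The braid $b_1(Z)$ has word length at most $C_fN^2$. The limit $v_N$ exists almost everywhere and is invariant.
\end{lem}

\begin{proof}
The velocity field of the isotopy is Lipschitz, so the line through two moving points turns with bounded speed. Averaging over directions, some projection shows at most $CN^2$ crossings. Changing the direction of projection at the two ends adds at most $N^2$. The second claim now follows from Lemma \ref{lem:blocks} and Kingman's subadditive ergodic theorem.
\end{proof}

\section{Potentials for Volume and Determinant}

Let $\Conf$ be the space of configurations $Z=(z_1,\dots,z_N)$ of distinct points in $\C$, and let $\Conf^\circ$ be the subset where the real parts are distinct. Write $\rho(z)$ for the distance from $z$ to the nearest point of $Z$. Let $\gamma_t(Z)$ be the path in $\Conf$ from $Z$ to $f^tZ$ given by the isotopy.

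\begin{defn}
A \emph{potential} is a real function $H(\gamma)$ of the homotopy class of a path $\gamma$ in $\Conf$ starting in $\Conf^\circ$, with the following properties.
\begin{enumerate}
\item[(P1)] When the initial point is fixed and the terminal point $Z$ varies,
\[
dH=-\pi\re\sum_j c_j\,dz_j
\]
with each $c_j$ holomorphic in $Z$. Furthermore, the function
\begin{equation}\label{eq:R}
R_\gamma(z)=\sum_{j=1}^N\left(\frac{1}{2(z-z_j)^2}+\frac{c_j}{z-z_j}\right)
\end{equation}
satisfies $|R_\gamma|\le16\rho^{-2}$.
\item[(P2)] For each compact $K\subset\Conf^\circ$ and $\varepsilon>0$ there is $\eta>0$ such that, if $\gamma$ starts in $K$, then prefixing a path of diameter less than $\eta$ changes $R_\gamma$ by at most $\varepsilon\rho^{-2}$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:volpot}
For each $N\ge3$ there is a potential with $H(\gamma_t)/t\to v_N$ in probability.
\end{prop}

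\begin{proof}
Consider a quasi-Fuchsian manifold whose conformal boundary consists of closed surfaces $Y$ and $X$. Its renormalized volume $V_R$ is within $6\pi|\chi(X)|$ of the volume of its convex core. If $X$ varies by an infinitesimal Beltrami differential $\mu$, then
\begin{equation}\label{eq:var}
dV_R=\re\int_X\phi\mu ,
\end{equation}
and similarly for $Y$. Here $\phi$ is the Schwarzian derivative of the Riemann map onto the component of the domain of discontinuity that covers $X$. By Nehari's theorem, $|\phi|$ is at most $3/2$ times the hyperbolic area form. See \cite{TT,KS,Sch}, and \cite[Section 1]{BBB} for the statements in this form.

There is a version of \eqref{eq:var} for cusps \cite{GMR}, but a limit of the closed case gives all that we need. Regard the $N+1$ punctures of $\Sigma$, including $\infty$, as cone points of large order $k$. Two points $Y,X$ of the Teichm\"uller space $\mathcal T$ of $\Sigma$ determine a quasi-Fuchsian orbifold. Let $W_k(Y,X)$ be the renormalized volume of a finite manifold cover, divided by the degree.

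When $X=\C-Z$, we have $\phi=(R_k-U_k)\,dz^2$, where $R_k$ and $U_k$ are the Schwarzian derivatives of local inverses of the quasi-Fuchsian and Fuchsian covering maps. Both have the form \eqref{eq:R}, with the coefficient $1/2$ replaced by $(1-k^{-2})/2$. Call their residues $c_j$ and $c_j^0$. The local inverses are univalent on disks that miss $Z$, so $|R_k|,|U_k|\le6\rho^{-2}$ by Nehari's theorem. By Bers' simultaneous uniformization, $R_k$ is holomorphic in $Z$ and antiholomorphic in $Y$. If the points move with a compactly supported velocity field $V$, then $\mu=\bar\partial V$, and the Cauchy--Pompeiu formula turns \eqref{eq:var} into
\begin{equation}\label{eq:dW}
dW_k=-\pi\re\sum_j(c_j-c_j^0)\,dz_j .
\end{equation}

The hyperbolic cone metrics on $X$ increase with $k$ to the complete metric. Hence the Weil--Petersson norm of $\phi$ on the punctured surface is bounded in terms of $N$. So the $W_k$ are uniformly Lipschitz in each variable, and extend to the Weil--Petersson completion of $\mathcal T$. Pass to a subsequence along which $W_k$ converges pointwise to a function $W$, and $R_k$ converges locally uniformly. The limits satisfy \eqref{eq:dW}, where the $c_j^0$ are now the accessory parameters of the complete hyperbolic metric.

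Zograf and Takhtajan \cite{ZT} proved that $\pi\re\sum c_j^0dz_j=d\Lambda$ for a single-valued function $\Lambda$. They fix two of the $z_j$, but the statement extends to $\Conf$ because $\sum c_j^0=0$ and $\sum c_j^0z_j=(1-N)/2$ is real. A path $\gamma$ ending at $Z$ determines marked surfaces $Y$ and $X$ at its two ends, and we set
\[
H(\gamma)=W(Y,X)-\Lambda(Z).
\]
This satisfies (P1). It satisfies (P2) by the Schwarz lemma on Teichm\"uller disks, since $\rho(z)^2R_\gamma(z)$ is an antiholomorphic function of $Y$ bounded by $6$.

A pants decomposition defines a point of the completion of $\mathcal T$, by pinching. We claim that
\begin{equation}\label{eq:WL}
|W(\alpha,b(\alpha))-\vol(L(b))|\le C_N .
\end{equation}
By Lemma \ref{lem:blocks} and the Lipschitz bound, we may assume $b$ is filling. The double of its block is hyperbolic, with volume $2\vol(L(b))$. Fill the $N+1$ strands back in with cone angle $2\pi/k$, and the curves of $\alpha$ and $b(\alpha)$ with cone angle $2\pi/l$. By the hyperbolic Dehn surgery theorem \cite{Thurston}, for large $k$ and $l$ this orbifold is hyperbolic with volume close to $2\vol(L(b))$, and the lengths of the curves tend to $0$ as $l\to\infty$.

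The reflection of the double is an isometry. So each half has boundary that is totally geodesic except along the curves, where the interior angle is $\pi/l$. It is therefore the convex core of one of our quasi-Fuchsian orbifolds. A lift of a bending curve lies in a support plane, which bounds an invariant round disk in the domain of discontinuity. By the Schwarz lemma, the curve is no longer on the conformal boundary than in the core. Thus $(Y,X)\to(\alpha,b(\alpha))$ as $l\to\infty$. Letting $l$ and then $k$ tend to infinity proves \eqref{eq:WL}.

It follows that $|H(\gamma_t(Z))-\vol(L(b_t(Z)))|\le e(Z)+e(f^tZ)$ for a continuous function $e$ on $\Conf^\circ$. Since $f^tZ$ has the same law as $Z$, the proposition follows.
\end{proof}

The next result is used only for Theorem \ref{thm:det}.

\begin{prop}\label{prop:detpot}
Let $N=2n+1$. For large $q$, the limit $d_N$ exists almost everywhere, is invariant and is independent of $q$. There is a potential with $H(\gamma_t)/t\to4\pi d_N$ in probability.
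\end{prop}

\begin{proof}
Braids act on the first homology of the genus $n$ curve $y^2=\prod(z-z_j)$ by the reduced Burau representation $B$ at $-1$. The closure of $b$ has determinant $|\det(I-B(b))|$, and the image of $B$ is Zariski dense in $\mathrm{Sp}_{2n}$ \cite{ACampo}. Let $P_i$ be the representation on the primitive part of the $i$th exterior power. Then
\[
\det(I-B(bc))=\sum_{i=0}^n(-1)^i(n-i+1)\operatorname{tr}\big(P_i(b)P_i(c)\big).
\]
The $P_i$ are absolutely irreducible and pairwise inequivalent, so finitely many braids $c$ span $\bigoplus\operatorname{End}(P_i)$. Hence for large $q$, up to factors independent of $b$, the number $\det_q(b)$ is comparable to $\sum\|P_i(b)\|$. This is comparable to $\|P_n(b)\|$, the product of the $n$ largest singular values of $B(b)$. So $d_N$ is the top Lyapunov exponent of $P_n$.

Choose a basis $a_1,\dots,a_n$ of a real Lagrangian subspace of the homology, with fixed coordinates in the standard bases over $\Conf^\circ$, and transport it along $\gamma$. The possible vectors $a=a_1\wedge\dots\wedge a_n$ form an irreducible variety spanning $P_n$. By the theorems of Oseledets and Fubini, we can choose $a$ so that it grows along $\gamma_t(Z)$ at exponential rate $d_N(Z)$ for almost every $Z$. At the end of $\gamma$, put
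\[
\tau=\det\left(\int_{a_i}\frac{z^{k-1}dz}{y}\right)_{i,k=1}^n\ \prod_{i<j}(z_i-z_j)^{1/4},\qquad H(\gamma)=4\pi\log|\tau| .
\]
By the Riemann bilinear relations $\tau$ never vanishes, so $|\tau|$ is comparable to the norm of the transported $a$, with constants depending only on the terminal point. Hence $H(\gamma_t)/t\to4\pi d_N$ in probability.

Let $\omega$ be the symmetric bidifferential on the curve with vanishing $a$-periods, whose only pole has the form $(x-x')^{-2}+S(x)/6+o(1)$ in a local coordinate $x$. In the coordinate $x=\sqrt{z-z_j}$, the formula for the Bergman tau function states that $\partial\log\tau/\partial z_j=-S(0)/12$. See \cite{KK}, with one branch point sent to $\infty$; real Lagrangians follow from rational ones by continuity. Changing coordinates, $S(z)$ is a rational function of $z$ with principal parts
\[
\frac{3}{8(z-z_j)^2}-\frac{3}{z-z_j}\,\frac{\partial\log\tau}{\partial z_j}.
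\]
So (P1) holds with $R_\gamma=\frac43S(z)$, once we show that $|S(z)|\le12\rho^{-2}$.

Let $\omega_i$ be the normalized holomorphic differentials and $\Pi$ their period matrix. Then $\omega$ is the sum of the Schiffer kernel and $\pi\sum(\im\Pi)^{-1}_{ij}\omega_i\omega_j$ \cite{Fay}. On the diagonal, the second term is bounded by $\pi$ times the Bergman kernel, hence by $\rho^{-2}$. The Schiffer kernel, divided by $-\pi$, defines the operator that takes $\bar\partial u$ to $\partial u$ and kills antiholomorphic forms. This operator has $L^2$ norm $1$. Apply it to $d\bar z$ restricted to a lift of the disk of radius $\rho(z)$ about $z$. Inside the disk the singular part contributes nothing, and the mean value property shows that the regular part of the kernel at $(z,z)$ is at most $\rho^{-2}$ in modulus. This gives the bound. Property (P2) holds because $R_\gamma$ is locally constant in the initial point.
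\end{proof}

\section{Sliding Along Unstable Manifolds}

Let $\lambda(z)=\lim\frac1t\log\|Df^t(z)\|$, let $A=\{\lambda>0\}$, and let $E^u$ be the unstable line field on $A$. We use the following facts from Pesin theory; see \cite{Pesin}, \cite{BP} and, for the densities, \cite[Section 6.1]{LY}.

\begin{thm}\label{thm:pesin}
We have $h=\int_A\log\|Df|_{E^u}\|\,dm$. Almost every $z_0\in A$ is a Lebesgue density point of a compact set $\mathcal L$ that is a disjoint union of $C^1$ arcs with these properties.
\begin{enumerate}
\item The arcs vary continuously in the $C^1$ topology, their endpoints stay away from $z_0$, and the arc through $z_0$ is tangent to $E^u(z_0)$.
\item The image of each arc under $f^{-t}$ has diameter tending to $0$.
\item The conditional measures of $m$ on the arcs have positive densities with respect to arc length, whose logarithms are equicontinuous.
\end{enumerate}
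\end{thm}

For $R$ as in (P1) and a smooth compactly supported $\psi$, let $\langle R,\psi\rangle$ be the principal value of $\int R\psi\,dA$. It is convenient to replace $R$ by a function without poles. Given $\delta>0$, let $r_j$ be the smaller of $\delta$ and half the distance from $z_j$ to the other points. Let $\widehat R$ equal $R$ outside the disks $|z-z_j|<r_j$, and on each such disk let it equal the constant term of the Laurent series of $R$.

\begin{lem}\label{lem:reg}
There is a universal constant $C$ such that
\begin{equation}\label{eq:reg}
\Big|\langle R,\psi\rangle-\int\widehat R\psi\,dA\Big|\le C\delta\Lip(\psi)\,\#\{j:\operatorname{dist}(z_j,\supp\psi)\le\delta\}.
\end{equation}
If the points are independent, and their expected number per unit area is at most $a$ within distance $\delta$ of $z$, then the random variable $\widehat R(z)$ satisfies
\begin{equation}\label{eq:moment}
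\|\widehat R(z)\|_{3/2}\le C(\delta^{-2}+a).
\end{equation}
\end{lem}

\begin{proof}
On the $j$th disk we have $|\widehat R|\le16r_j^{-2}$ and $|R-\widehat R|\le32|z-z_j|^{-2}$, and $R-\widehat R$ has principal value zero. Replacing $\psi$ there by $\psi-\psi(z_j)$ gives \eqref{eq:reg}.

Let $z_j$ be the point nearest to $z$, and let $\rho_2$ be the distance from $z$ to the second nearest. Then $|\widehat R(z)|\le16\max(\rho,r_j)^{-2}$, and either $r_j=\delta$ or $\rho_2\le\rho+2r_j$. So $|\widehat R(z)|\le C(\delta^{-2}+\rho_2^{-2})$. For $s\le\delta$, the probability that $\rho_2<s$ is at most $(\pi as^2)^2$. This gives \eqref{eq:moment}.
\end{proof}

Suppose now that for each $N$ in an infinite set, we are given a potential and an invariant function $\xi$ on $D^N$ with $|\xi|\le1$. Write $\Lim$ for $\limsup_{N\to\infty}\limsup_{t\to\infty}$.

Fix a diffeomorphism $g$ of $\C$ and a smooth isotopy from the identity to $g$. Let $\gamma$ be the path that follows the orbits from $f^{-t}Z$ to $Z$ and then follows this isotopy to $gZ$. Put $R=R_\gamma$. Its poles are independent, with a density $p$ that is smooth and positive on $g(D)$. Take $\delta=(N\min_{g(D)}p)^{-1/2}$ and define
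\[
\sigma(w)=\frac1N\,\E\big[\xi\,\widehat R(w)\big].
\]
By \eqref{eq:moment}, $|\sigma|\le C\max p$ everywhere, and for large $N$
\begin{equation}\label{eq:sigma}
|\sigma|\le Cp\quad\text{on }g(D),\text{ with $C$ universal.}
\end{equation}
For $w=g(z)$ with $z\in A$, let $\theta(w)$ be the angle of the line $Dg(E^u(z))$.

\begin{thm}\label{thm:mean}
For every bounded measurable function $\mu$,
\[
\Lim\left|\int_{g(A)}\Big(\sigma-\frac\pi2\,(\E\xi)\,p\,e^{-2i\theta}\Big)\mu\,dA\right|=0 .
\]
\end{thm}

\begin{proof}
Constants in this proof may depend on $g$, but not on $N$, $t$ or the parameter $M$ below. Fix $w_0=g(z_0)$, with $z_0$ an interior point of $D$ as in Theorem \ref{thm:pesin}. We work in the coordinate
\[
\zeta=x+iy=e^{-i\theta(w_0)}(w-w_0)/\delta ,
\]
transforming $R$ as a quadratic differential. This preserves the form \eqref{eq:R} and the bound in (P1). The poles $\zeta_j$ now have expected number at most $C$ per unit area.

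If we integrate $\zeta^{-2}$ over a disk about $0$ first in $x$ and then in $y$, we get $-\pi$, whereas the principal value is $0$. Hence
\begin{equation}\label{eq:J}
J(R,\psi):=\int\Big(\int R\psi\,dx\Big)dy=\langle R,\psi\rangle-\frac\pi2\sum_j\psi(\zeta_j).
\end{equation}
Fix a smooth even function $\chi\ge0$ with integral $1$ and support in $[-1,1]$. For large $M$ let
\[
\psi=M^{-3}\chi(x/M^2)\chi(y/M).
\]
The main task is to show that
\begin{equation}\label{eq:goal}
\lim_{M\to\infty}\Lim\big|\E[\xi J(R,\psi)]\big|=0 .
\end{equation}

\smallskip
\emph{Step 1: A holomorphic family of shears.}
Choose a smooth real function $u$ with compact support, equal to $y$ on the $4M$-neighborhood $Q$ of $\supp\psi$, such that
\[
-\frac1{4M}\le u_y\le1,\qquad|u_x|\le\frac1{4M},\qquad\int u_x^2\,dA\le\frac1M .
\]
A suitable function of $y$ times a sufficiently slow cutoff in $x$ will do. For $s$ in the convex domain $\Omega=\{|s|<M,\ \im s>-1/2\}$, put
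\[
\Phi_s(\zeta)=\zeta+s\,u(\zeta).
\]
Its Jacobian is $1+u_x\re s+u_y\im s\ge1/4$, and it is the identity outside a compact set, so it is a diffeomorphism. Extend $\gamma$ by moving the poles along $\Phi_{rs}$, $0\le r\le1$, and let $R_s$ be the resulting function \eqref{eq:R}. It is holomorphic in $s$ by (P1). With $\psi_s=\psi\circ\Phi_s^{-1}$, we have
\[
G(s):=\frac{J(R_s,\psi_s)}{1+\im s}=\int\Big(\int R_s\big(x+(i+s)y\big)\,\psi(x,y)\,dx\Big)dy .
\]
For all but finitely many $y$, the inner integral is holomorphic in $s$. It is bounded in $y$, locally uniformly in $s$, because the poles contribute Cauchy transforms in $x$ of the smooth functions $\psi$ and $\psi_x$. So $G$ is holomorphic on $\Omega$.

Apply Lemma \ref{lem:reg} to $R_s$ with radius $\delta_s=(1+\im s)^{1/2}$. The $\delta_s$-neighborhood of $\supp\psi_s$ lies in $\Phi_s(Q)$. There the expected number of poles is at most $C\delta_s^{-2}$ per unit area, and at most $CM^3$ in all. Also $\int\psi_s\,dA=\delta_s^2$ and $\delta_s\Lip(\psi_s)\le CM^{-4}$. So the lemma and \eqref{eq:J} give
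\begin{equation}\label{eq:Jbound}
\|J(R_s,\psi_s)\|_{3/2}\le C .
\end{equation}
Therefore $F(s)=\E[\xi G(s)]$ is holomorphic on $\Omega$, and
\begin{equation}\label{eq:decay}
|F(s)|\le\frac{C}{1+\im s}.
\end{equation}

\smallskip
\emph{Step 2: Real shears.}
We claim that for each fixed $s\in[0,1]$,
\begin{equation}\label{eq:real}
\Lim|F(s)-F(0)|\le CM^{-1/6}.
\end{equation}
Fix $M$. By Theorem \ref{thm:pesin}, the following hold on any fixed bounded part of the $\zeta$-plane as $N\to\infty$. The arcs of $g(\mathcal L)$ are graphs over $x$ with slope $o(1)$. Their conditional densities with respect to $dx$ are constant up to factors $1+o(1)$. The complement of $g(\mathcal L)$ has area $o(1)$.

Let $\Psi_s$ slide each point $\zeta$ of $g(\mathcal L)$ along its arc until its first coordinate is $x+su(\zeta)$, and let it fix all other points. Let $Z'$ be the configuration with $gZ'=\Psi_s(gZ)$. Let $R'$ be the function built from $Z'$ in the way that $R$ was built from $Z$. We make three observations.

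(a) \emph{The laws of $Z$ and $Z'$ are close.} On each arc, $\Psi_s$ is a diffeomorphism with derivative $1+su_x+o(1)$. So the law of one moved point has a bounded density $\kappa$ with respect to its original law. This density is $1$ outside $\supp u$, and
\[
N\,\E(\kappa-1)^2\le C\int u_x^2\,dA+o(1)\le C/M .
\]
The density of $Z'$ with respect to $m^N$ thus has variance at most $(1+C/(MN))^N-1$. So the total variation distance is at most $CM^{-1/2}$.

(b) \emph{Almost surely $\xi(Z')=\xi(Z)$.} This is Hopf's argument. By invariance, $\E|\xi(Z')-\xi(Z)|=\E|\xi(f^{-t}Z')-\xi(f^{-t}Z)|$ for every $t$. The distance between $f^{-t}Z'$ and $f^{-t}Z$ tends to $0$, and for fixed $N$ their densities are bounded independently of $t$. Approximating $\xi$ in $L^1$ by a continuous function shows that the expectation is $0$.

(c) \emph{As $t\to\infty$ and then $N\to\infty$, we have $J(R',\psi_s)-J(R_s,\psi_s)\to0$ in probability.} With probability tending to $1$, every pole in $\supp u$ lies in $g(\mathcal L)$. Then the motions $\Psi_{rs}$ and $\Phi_{rs}$ of the poles stay within $o(1)$ of each other. Outside an event of arbitrarily small probability, the poles within distance $1$ of $\supp u$ are bounded in number and remain a definite distance apart under $\Phi_{rs}$, uniformly in $N$. In that case the slide is a path in $\Conf$. Let $R''$ be the function \eqref{eq:R} for $\gamma$ followed by the slide.

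We obtain $R''$ from $R_s$ by moving boundedly many poles a distance $o(1)$. By (P1) and the Cauchy estimates in the positions of these poles, $R''-R_s=o(1)$ outside fixed small disks about the poles.

Now drag the slide backward through the isotopies that define $\gamma$. This gives a homotopy from the path defining $R'$ to the path defining $R''$, prefixed by the reverse of the image of the slide at time $-t$. That prefix has diameter tending to $0$ as $t\to\infty$. Since $f^{-t}Z$ has law $m^N$, it lies in a fixed compact subset of $\Conf^\circ$ with probability as close to $1$ as we like. By (P2), $\sup\rho^2|R'-R''|\to0$ in probability.

So $R'-R_s$ is small outside the small disks. Inside each disk, the residue and the holomorphic part of either function are given by Cauchy integrals over the boundary, so these are close as well. Now (c) follows from \eqref{eq:J}.

By (b) and (c), $\xi(Z)J(R_s,\psi_s)$ is close in probability to $\xi(Z')J(R',\psi_s)$. By (a), the law of the latter is within $CM^{-1/2}$ of the law of $\xi(Z)J(R,\psi_s)$. Moreover $|\psi_s-\psi|$ and $\Lip(\psi_s-\psi)$ are at most $CM^{-4}$, so Lemma \ref{lem:reg} gives $\|J(R,\psi_s-\psi)\|_{3/2}\le C/M$. Together with \eqref{eq:Jbound} and H\"older's inequality, this proves \eqref{eq:real}.

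\smallskip
\emph{Step 3: Analytic continuation.}
Suppose \eqref{eq:goal} fails. By \eqref{eq:real}, we can choose $M_k\to\infty$, and then $N_k$ and $t_k$, so that the corresponding functions satisfy $|F_k(0)|\ge\varepsilon>0$ and $F_k(1/j)-F_k(0)\to0$ for every positive integer $j$. By \eqref{eq:decay} and Montel's theorem, a subsequence converges on the half-plane $\im s>-1/2$. The limit takes the same nonzero value at every point $1/j$, so it is a nonzero constant. This contradicts \eqref{eq:decay} as $\im s\to\infty$, and \eqref{eq:goal} is proved.

\smallskip
\emph{Step 4: Averaging.}
Let $\psi_{w_0}(w)=\delta^{-2}\psi(\zeta)$, which has integral $1$ in the $w$-plane. The sum $\sum\psi(\zeta_j)$ has mean $N\delta^2(p(w_0)+o(1))$ and variance at most $CM^{-3}$. So by \eqref{eq:J} and \eqref{eq:reg},
\[
\E[\xi J(R,\psi)]=N\delta^2\Big(e^{2i\theta(w_0)}\int\sigma\psi_{w_0}\,dA-\frac\pi2(\E\xi)\,p(w_0)\Big)+O(1/M)+o(1).
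\]
The factor $N\delta^2$ is a positive constant. Multiply by $\mu(w_0)e^{-2i\theta(w_0)}$ and integrate over $w_0\in g(A)$. For fixed $M$, the function $\int_{g(A)}\mu(w_0)\psi_{w_0}\,dA(w_0)$ converges in $L^1$ to $\mu1_{g(A)}$ as $N\to\infty$. Indeed, this is the usual property of approximate identities when $\theta$ takes finitely many values, and $\theta$ is a uniform limit of such functions. Since $\sigma$ is bounded, the theorem follows from \eqref{eq:goal} and Fatou's lemma.
\end{proof}

\section{Growth Rates}

\begin{prop}\label{prop:rate}
Suppose that for each $N$ in an infinite set, $H$ is a potential such that $H(\gamma_t)/t$ converges in probability to an invariant function $e_N$. Then $\E|e_N/N-\pi h/2|\to0$.
\end{prop}

\begin{proof}
By (P1) and Cauchy's formula, $|c_j|\le C/\min_{i\ne j}|z_i-z_j|$. So $|H(\gamma_{t+1})-H(\gamma_t)|$ is bounded by a fixed integrable function of $f^tZ$. Hence $(H(\gamma_t)-H(\gamma_0))/t$ is uniformly integrable, and converges to $e_N$ in $L^1$.

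Let $\xi$ be the sign of $e_N/N-\pi h/2$, and fix a positive integer $T$. Let $\Delta_t(Z)$ be the increase in $H$ when the path from $f^{-t}Z$ to $Z$ is continued to $f^TZ$. Since $m^N$ and $\xi$ are invariant, the sum below telescopes, and
\begin{equation}\label{eq:cesaro}
T\,\E[\xi e_N]=\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\E[\xi\Delta_{iT}].
\end{equation}

We compute $\Delta_t$ along a more efficient isotopy. Let $\nu$ be the complex dilatation of $f^T$, and for $0\le r\le1$ put
\[
\nu_r=\tanh\big(r\tanh^{-1}|\nu|\big)\,\nu/|\nu| .
\]
This is smooth and supported in $D$. Let $g_r(z)=z+O(1/z)$ solve the Beltrami equation with coefficient $\nu_r$. Then $g_r$ is a smooth isotopy from the identity to $f^T$. It is homotopic to the original one, because the space of Beltrami coefficients is convex. Let $V_r$ be its velocity field and $\mu_r=\bar\partial V_r$. Then $V_r$ vanishes at $\infty$, the function $\mu_r$ is supported in $g_r(D)$, and
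\begin{equation}\label{eq:mu}
|\mu_r(g_r(z))|=\frac{|\partial_r\nu_r|}{1-|\nu_r|^2}=\tanh^{-1}|\nu(z)|=\log\|Df^T(z)\| .
\end{equation}

Use the notation of Section 4 with $g=g_r$, adding a subscript $r$, and let $w_j=g_r(z_j)$. The Cauchy--Pompeiu formula and its derivative give
\[
\langle R_r,\mu_r\rangle=-\pi\sum_jc_jV_r(w_j)-\frac\pi2\sum_j\partial V_r(w_j).
\]
So by (P1),
\[
\frac{dH}{dr}=\re\langle R_r,\mu_r\rangle+\frac\pi2\sum_j\re\partial V_r(w_j).
\]
Since $f$ preserves area,
\begin{equation}\label{eq:div}
\int_0^1\re\partial V_r(g_r(z))\,dr=\frac12\log\det Df^T(z)=0 .
\end{equation}
Integrating in $r$ and using \eqref{eq:reg}, we obtain
\begin{equation}\label{eq:Delta}
\frac1N\E[\xi\Delta_t]=\int_0^1\re\int\sigma_r\mu_r\,dA\,dr+O(N^{-1/2}),
\end{equation}
uniformly in $t$. We split the inner integral between $g_r(A)$ and $g_r(D-A)$.

For a unit vector $e\in E^u(z)$, the $r$-derivative of $\log|Dg_r(e)|$ is the value of $\re(\partial V_r+\mu_re^{-2i\theta_r})$ at $g_r(z)$. So \eqref{eq:div} and Theorem \ref{thm:pesin} give
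\[
\int_0^1\re\int_{g_r(A)}p_re^{-2i\theta_r}\mu_r\,dA\,dr=\int_A\log\|Df^T|_{E^u}\|\,dm=Th .
\]
By Theorem \ref{thm:mean} and Fatou's lemma in $r$, the part of \eqref{eq:Delta} from $g_r(A)$ is therefore $\frac\pi2Th\,\E\xi$, up to an error with $\Lim$ equal to $0$. By \eqref{eq:sigma} and \eqref{eq:mu}, the other part has modulus at most $C\int_{D-A}\log\|Df^T\|\,dm$, with $C$ universal. Now \eqref{eq:cesaro} and the choice of $\xi$ yield
\[
\limsup_{N\to\infty}\E\left|\frac{e_N}N-\frac\pi2h\right|\le\frac CT\int_{D-A}\log\|Df^T\|\,dm .
\]
Since $\lambda=0$ almost everywhere on $D-A$, the right side tends to $0$ as $T\to\infty$.
\end{proof}

\begin{thm}\label{thm:volume}
The limit $v_N(Z)=\lim_{t\to\infty}\frac1t\vol(L(b_t(Z)))$ exists for almost every $Z$, and
\[
\lim_{N\to\infty}\E\left|\frac{v_N}{N}-\frac{\pi}{2}\,h\right|=0 .
\]
\end{thm}

\begin{proof}
Combine Lemma \ref{lem:limit} with Propositions \ref{prop:volpot} and \ref{prop:rate}.
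\end{proof}

\begin{thm}\label{thm:det}
Let $N$ be odd. For $q$ large in terms of $N$, the limit $d_N(Z)=\lim_{t\to\infty}\frac1t\log\det_q(b_t(Z))$ exists for almost every $Z$ and does not depend on $q$. Moreover, $\E|d_N/N-h/8|\to0$. In particular, if $h>0$ then $v_N/d_N\to4\pi$ in probability.
\end{thm}

\begin{proof}
By Proposition \ref{prop:detpot}, we may apply Proposition \ref{prop:rate} with $e_N=4\pi d_N$. The last claim then follows from Theorem \ref{thm:volume}.
\end{proof}

\section{Comparisons with the upper bounds}

Lemma \ref{lem:limit} and the octahedral bound give only $v_N=O(N^2)$. When the Calabi invariant of $f$ is nonzero, the exponent sum of $b_t$ has mean of order $N^2t$ \cite{GG1}, so no choice of braid word improves this order. Theorem \ref{thm:volume} shows that counting crossings then overestimates the volume by a factor of order at least $N$.

\begin{ex}
The time-one map of an autonomous Hamiltonian flow on the disk has $h=0$ and can have any Calabi invariant. Its braids may require on the order of $N^2$ crossings per unit time, yet $\E v_N=o(N)$. On the other hand, Katok \cite{Katok} constructed area-preserving maps of the disk with $h>0$, and for these $\E v_N$ grows linearly in $N$. So asymptotic volume is not determined by asymptotic linking.
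\end{ex}

The bound of Kojima and McShane \cite{KM} has the right shape. It says that a closed pseudo-Anosov braid together with its axis has volume at most $3\pi(N-1)$ times the topological entropy of the braid. Theorem \ref{thm:volume} is an asymptotic equality of this form, with $\pi/2$ in place of $3\pi$ and with the metric entropy of $f^t$ in place of topological entropy.

For hyperbolic alternating links, Champanerkar, Kofman and Purcell \cite{CKP} conjectured that $\vol(L)<2\pi\log\det(L)$. The ratio of growth rates in Theorem \ref{thm:det} is exactly twice this constant. The number $1/8$ in that theorem is also the contribution of a simple zero to the sum of Lyapunov exponents in \cite{EKZ}.

Finally, we note the limits of the argument. For the plain closure of $b_t$, with neither rings nor extra crossings, Dehn filling gives $v_N$ as an upper bound on the growth rate of volume, but we have not proved the matching lower bound. The proof also uses the independence of the $N$ orbits and the smoothness of $m$. It does not cover a single long periodic orbit of a three-dimensional flow, such as a random Lorenz knot, and it would be interesting to know whether the constant $\pi/2$ appears there as well.

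\end{document}
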